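# How much entanglement is needed to demonstrate the Einstein-Podolsky-Rosen paradox?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least entanglement of formation compatible with the inference-variance criterion for the Einstein-Podolsky-Rosen (EPR) paradox is found exactly, for every value of the measured variance product. So is the least Schmidt number. Nothing is assumed about the system, the measurements or the estimators at the inferring site. Two-mode squeezed states are optimal for strong correlations, but non-Gaussian mixtures need less entanglement for weak ones. It is also shown that every state satisfying the criterion is distillable. A many-mode inequality then fixes the least entanglement cost to within 0.12 ebit, with an error that vanishes as the correlation becomes perfect.

---

The argument of Einstein, Podolsky and Rosen [1] concerns two separated systems, one of which allows either the position or the momentum of the other to be predicted. Reid extended it to imperfect predictions in 1989 [2], and her criterion was met by Ou et al. in 1992 [3]. In 2001 she proved that the criterion implies entanglement, whatever is measured to make the predictions [4]. It is now recognized as a test of steering, in which only one site is trusted [5].

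The amount of entanglement is well understood when both sites are trusted. Giedke et al. [6] found the least entanglement compatible with balanced EPR variances. Adesso [7], and then Gao and Adesso [8], have shown that Gaussian states minimize the entanglement of formation and the entanglement cost at fixed covariance matrix. There are also covariance witnesses of the Schmidt number [9]. These results require canonical quadratures at both sites, and they describe linear inference only.

Less is known in the generality of [4]. Schmidt-number steering witnesses have been developed for finite-dimensional systems [10]. For continuous variables, the best bound we know that needs no model of the inferring site is the entropic bound of Schneeloch and Howland [11]. It is not tight, and it certifies nothing over part of the range in which the paradox is demonstrated.

Our aim is to replace the implication proved in [4] by the best possible quantitative statement. We first find the smallest inference error allowed by a given set of Schmidt coefficients. This gives the exact minima of the entanglement of formation and of the Schmidt number. We next prove distillability. Finally we treat many modes, and so bound the entanglement cost.

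Let site $A$ hold a mode of finite mean photon number, with $[x,p]=i$ and $a=(x+ip)/\sqrt2$. Site $B$ holds an arbitrary quantum system. One generalized measurement at $B$ returns an estimate of $x$, and another returns an estimate of $p$. Any processing of the results, linear or not, is counted as part of the measurement. With $\Delta_{\rm inf}x$ and $\Delta_{\rm inf}p$ the root-mean-square errors, the criterion is

$$\mathcal E\equiv 2\,\Delta_{\rm inf}x\,\Delta_{\rm inf}p<1. \tag{1}$$

We write $S(\Psi)$ for the entropy of either half of a pure state, in natural units. The entanglement of formation $E_F(\rho)$ is the infimum of the average of $S$ over pure-state decompositions of $\rho$, discrete or continuous.

Two reductions will be used throughout. First, the local squeezing $x\to\xi x$, $p\to p/\xi$ leaves entanglement unchanged, and the infimum over $\xi$ of $\xi^2\Delta_{\rm inf}^2x+\xi^{-2}\Delta_{\rm inf}^2p$ is $\mathcal E$. It is therefore enough to prove each bound with the sum $\Delta_{\rm inf}^2x+\Delta_{\rm inf}^2p$ in place of $\mathcal E$.

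Second, an estimate $y$ can be clipped to a bounded interval with an arbitrarily small change in its error. If $M(dy)$ is then the measurement and $Y=\int y\,M(dy)$, we have $\int y^2M(dy)\ge Y^2$. The mean square error is thus at least $\langle(x-Y)^2\rangle$. For a pure state we accordingly define

$$V(\Psi)=\inf_{Y,Q}\left\{\|(x-Y)\Psi\|^2+\|(p-Q)\Psi\|^2\right\}, \tag{2}$$

where $Y,Q$ are bounded observables at $B$. Mean square errors are linear in the state. Hence, in every decomposition of $\rho$, the average of $V$ is at most $\Delta_{\rm inf}^2x+\Delta_{\rm inf}^2p$.

To evaluate (2), write $\Psi=\sum_i\sqrt{\lambda_i}\,|i\rangle|i\rangle$ with $\lambda_0\ge\lambda_1\ge\cdots$. Complete the basis at $A$ by vectors with $\lambda_i=0$, placed after all the others. Compressing $Y$ to the support of the state at $B$ cannot increase the error, and then

$$\|(x-Y)\Psi\|^2=\sum_{i,j}\left|\sqrt{\lambda_j}\,x_{ij}-\sqrt{\lambda_i}\,Y_{ji}\right|^2 .$$

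The terms $(i,j)$ and $(j,i)$ are jointly minimized by $Y_{ji}=2\sqrt{\lambda_i\lambda_j}\,x_{ij}/(\lambda_i+\lambda_j)$. They leave $c_{ij}|x_{ij}|^2$, where $c_{ij}=(\lambda_i-\lambda_j)^2/(\lambda_i+\lambda_j)$. Finite truncations of this $Y$ approach the minimum, since $\langle x^2\rangle<\infty$. This is the known relation between the best inference variance and the quantum Fisher information [12]. Adding the result for $p$ gives

$$V=\sum_{i,j}c_{ij}|a_{ij}|^2=\sum_{i,j}w_{ij}u_{ij},\qquad w_{ij}=(\lambda_i-\lambda_j)|a_{ij}|^2,\qquad u_{ij}=\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}. \tag{3}$$

Pairs with $\lambda_i=\lambda_j$ are omitted. Each $w_{ij}$ has the sign of $u_{ij}$, and $\sum w_{ij}=\langle aa^\dagger-a^\dagger a\rangle=1$. In particular $V>0$.

We now show that **the smallest $V$ allowed by given Schmidt coefficients is**

$$\Phi(\lambda)=\sum_{n\ge0}(n+1)\frac{(\lambda_n-\lambda_{n+1})^2}{\lambda_n+\lambda_{n+1}}. \tag{4}$$

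As in [6,7], the commutator is used as a sum rule. Each Schmidt vector with $\lambda_i>0$ has finite energy and obeys $\|a^\dagger|i\rangle\|^2-\|a|i\rangle\|^2=1$. Summing over $i\le n$, the terms with both indices at most $n$ cancel, so that

$$\sum_{i\le n<j}\left(|a_{ij}|^2-|a_{ji}|^2\right)=n+1 .$$

For $i\le n<j$ the ordering gives $u_{n,n+1}\le u_{ij}$. Since $c_{ij}=(\lambda_i-\lambda_j)u_{ij}$, it follows that $c_{ij}\ge\sum_{i\le n<j}c_{n,n+1}$. Therefore

$$V\ge\sum_n c_{n,n+1}\sum_{i\le n<j}\left(|a_{ij}|^2+|a_{ji}|^2\right)\ge\Phi(\lambda). \tag{5}$$

By (3), equality holds when the Schmidt vectors at $A$ are the number states in order. The optimal errors in $x$ and $p$ are then equal, so $\Phi$ is also the infimum of $\mathcal E$.

It is useful to write (4) as an average,

$$\Phi=\sum_nw_nu_n,\qquad w_n=(n+1)(\lambda_n-\lambda_{n+1}),\qquad u_n=u_{n,n+1},$$

where $w_n\ge0$ and $\sum w_n=1$. Thus $\Phi<1$ unless all the nonzero $\lambda_n$ are equal. A maximally entangled state of finite rank never satisfies (1). Every other entangled pure state does so after a suitable local unitary. The same exception occurs in Hardy's paradox for two qubits [13].

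We turn to the entanglement of formation. A two-mode squeezed vacuum with squeezing $r$ has $\mathcal E=u=1/\cosh2r$, using homodyne detection at $B$ with gain $\tanh 2r$. Its entanglement is

$$s(u)=\frac{\operatorname{artanh}u}{u}+\frac12\ln\frac{1-u^2}{4u^2},\qquad -s'(u)=k(u)\equiv\frac{\operatorname{artanh}u}{u^2}, \tag{6}$$

with $s(1)=0$. The second derivative $s''=u^{-2}-\frac13-\frac35u^2-\cdots$ decreases from $+\infty$ to $-\infty$, so $s$ is first convex and then concave. Its convex envelope follows $s$ up to the unique root $u_*\in(0,1)$ of $s(u)=(1-u)k(u)$, and then follows the tangent to the point $(1,0)$. Here $u_*\simeq0.627$ and $\kappa=k(u_*)\simeq1.873$.

Our main result is that **every state, with any measurements at $B$, obeys**

$$E_F(\rho)\ge f(\mathcal E)\equiv\begin{cases}s(\mathcal E),&0<\mathcal E\le u_*,\\ \kappa\,(1-\mathcal E),&u_*\le\mathcal E\le1,\\ 0,&\mathcal E\ge1,\end{cases} \tag{7}$$

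**and equality is attained for every $0<\mathcal E\le1$.**

The proof compares the Schmidt distribution with geometric distributions; see [14] for comparisons of this kind with other functionals. Put $\eta(t)=-t\ln t$ and $d_n=\lambda_n-\lambda_{n+1}$. The number $s(u_n)$ is the entropy of the geometric distribution of ratio $\lambda_{n+1}/\lambda_n$, which gives

$$w_ns(u_n)=(n+1)\left[\eta(d_n)+\eta(\lambda_{n+1})-\eta(\lambda_n)\right].$$

Both sides are read as zero when $d_n=0$. Summing by parts,

$$\sum_{n\le N}w_ns(u_n)=\sum_{n\le N}(n+1)\eta(d_n)-\sum_{n\le N}\eta(\lambda_n)+(N+1)\eta(\lambda_{N+1}).$$

Finite energy makes $S=\sum\eta(\lambda_n)$ finite, so the last term tends to zero along a subsequence. Now $P(i,j)=d_{i+j}$ is a probability distribution on pairs of nonnegative integers, and both of its marginals equal $\lambda$. Its entropy is $\sum(n+1)\eta(d_n)$, which by subadditivity is at most $2S$. We obtain

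$$S(\Psi)\ge\sum_nw_ns(u_n)\ge\sum_nw_nf(u_n)\ge f(\Phi)\ge f(V), \tag{8}$$

because $f$ is convex and nonincreasing. Averaging (8) over any decomposition of $\rho$ proves (7).

For $\mathcal E\le u_*$ the two-mode squeezed vacuum attains (7). For $u_*<\mathcal E\le1$, prepare the squeezed vacuum with $u=u_*$ with probability $(1-\mathcal E)/(1-u_*)$. Otherwise send the vacuum to $A$, and to $B$ an orthogonal flag state, on which both estimates are set to zero. Each mean square error is then $\mathcal E/2$, and $E_F\le\kappa(1-\mathcal E)$.

This second regime is absent when both sites are trusted and the inference is linear. There, Ref. [7] bounds $E_F$ by the entanglement of a pure Gaussian state with no larger covariance matrix, and hence by $s(\mathcal E)$. We have $f<s$ for $u_*<\mathcal E<1$, and $f/s\to0$ as $\mathcal E\to1$. So the Gaussian value is not a valid bound for the criterion as formulated in [4].

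In our notation, the variance form of the entropic bound [11] is $E_F\ge\ln[2/(e\mathcal E)]$. It vanishes at $\mathcal E=2/e\simeq0.74$, where (7) still certifies 0.71 ebit. As $\mathcal E\to0$ we have $f=\ln[e/(2\mathcal E)]+O(\mathcal E^2)$, an improvement of 0.89 ebit.

We next determine how many levels must be entangled. A state has Schmidt number at most $d$ if it is a mixture of pure states of Schmidt rank at most $d$. For a trial value $E$, solve successively for $t_0,t_1,\ldots\in[0,1]$ the equations

$$\Theta_n\equiv(n+1)(2t_n-t_n^2)-n(2t_{n-1}+t_{n-1}^2)=E. \tag{9}$$

Each $t_n$ is continuous and strictly increasing in $E$, and vanishes at $E=0$. Once $t_{n-1}$ has reached 1, the equation for $t_n$ has no solution. By induction there is a unique $E=\mathcal E_d$ at which $t_{d-1}=1$, and $\mathcal E_d$ decreases strictly with $d$. We claim that **the minimum of $\mathcal E$ over states of Schmidt number at most $d$ is exactly $\mathcal E_d$.** The first values and the limiting behavior are

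$$\mathcal E_1=1,\quad \mathcal E_2=\tfrac34,\quad \mathcal E_3\simeq0.599,\quad \mathcal E_4\simeq0.498,\qquad \lim_{d\to\infty}d\,\mathcal E_d=\frac{j_0^2}{2}\simeq2.89, \tag{10}$$

where $j_0$ is the first zero of the Bessel function $J_0$. The case $d=1$ is the theorem of [4].

For the proof, note that for any real $t_n$,

$$c_{n,n+1}\ge2t_n(\lambda_n-\lambda_{n+1})-t_n^2(\lambda_n+\lambda_{n+1}),$$

with equality at $t_n=u_n$. When $\lambda_d=0$, substitution in (4) gives

$$\Phi(\lambda)\ge\sum_{n<d}\lambda_n\Theta_n. \tag{11}$$

For the solution of (9) with $t_{d-1}=1$, the right side is $\mathcal E_d$. The bound passes to mixtures by (5) and averaging. It is attained by $\sum_{n<d}\sqrt{\lambda_n}\,|n\rangle|n\rangle$ with $\lambda_{n+1}/\lambda_n=(1-t_n)/(1+t_n)$.

For the limit in (10), let $\chi(z)=J_0(j_0\sqrt{z/Z})$, so that $(z\chi')'=-j_0^2\chi/(4Z)$. First take $Z=d$ and $\lambda_n\propto\chi(n)^2$ for $n<d$. Since $c_{n,n+1}\le2(\sqrt{\lambda_n}-\sqrt{\lambda_{n+1}})^2$, passing to Riemann integrals gives

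$$\mathcal E_d\le[1+o(1)]\,\frac{2\int_0^d z\chi'^2\,dz}{\int_0^d\chi^2\,dz}=[1+o(1)]\frac{j_0^2}{2d}.$$

Conversely, take $Z=(1+\epsilon)d$ and $\tau=-\chi'/\chi$, and put $t_n=\tau(n+1)$ in (11). The function $\varphi=z\tau^2$ satisfies $2(z\tau)'=j_0^2/(2Z)+2\varphi$. Hence

$$\Theta_n=\frac{j_0^2}{2Z}+2\int_n^{n+1}\varphi\,dz-\varphi(n)-\varphi(n+1)=\frac{j_0^2}{2Z}+O_\epsilon(d^{-3}),$$

because $Z\varphi$ is a fixed smooth function of $z/Z$ on $[0,1/(1+\epsilon)]$. Letting $d\to\infty$ and then $\epsilon\to0$ completes the proof.

As an example, $\mathcal E=1/2$ requires 1.38 ebits of formation and Schmidt number 4. The entropic bound gives 0.56 ebit and Schmidt number 2.

Steering in general can be demonstrated with bound entangled states [15]. We now show that **any state satisfying (1) is distillable**, a fact known for Gaussian states [16]. After the two reductions above, there are bounded $Y,Q$ with $\langle(x-Y)^2+(p-Q)^2\rangle<1$. With $b=(Y+iQ)/\sqrt2$,

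$$(x-Y)^2+(p-Q)^2-1=(a-b)^\dagger(a-b)+W,\qquad W=a^\dagger a+bb^\dagger-a^\dagger b-ab^\dagger .$$

It follows that $\langle W\rangle<0$. The partial transpose of $W$ is $L^\dagger L$, where $L=a-b^T$. Setting $|\phi_{nj}\rangle=L^\dagger|n\rangle|j\rangle$ for a product basis with number states at $A$, we find

$$\sum_{n,j}\langle\phi_{nj}|\rho^{T_B}|\phi_{nj}\rangle=\langle W\rangle<0 .$$

The series converges absolutely by the energy assumption, so some term is negative. Each $|\phi_{nj}\rangle$ is a sum of two product vectors. A local projection of $\rho$ therefore yields two qubits with negative partial transpose, which are distillable [17].

It remains to ask whether many copies could be prepared jointly with much less entanglement than (7) requires. The entanglement cost is $E_C(\rho)=\lim E_F(\rho^{\otimes m})/m$, a formula valid here because the entropy at $A$ is finite [18]. We therefore let $A$ hold $m$ modes of finite total energy. For each mode $\nu$ there are two measurements at $B$, giving a value $\mathcal E_\nu$. The $2m$ measurements need not be compatible.

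The function $(1+u)k(u)=u^{-1}+1+\frac13u+\frac13u^2+\cdots$ is strictly convex on $(0,1)$. Let its minimum $\kappa_1\simeq3.009$ occur at $u_1\simeq0.702$, and set

$$\delta=s(u_1)-\kappa_1\ln\frac{2}{1+u_1}\simeq0.0768 .$$

Define $F(u)=0$ for $u\ge1$, and otherwise

$$F(u)=\begin{cases}s(u)-7\delta u/(1+3u),&0<u\le\frac14,\\ s(u)-\delta,&\frac14\le u\le u_1,\\ \kappa_1\ln[2/(1+u)],&u_1\le u\le1.\end{cases} \tag{12}$$

Since $k$ decreases on $(0,u_1]$ and $k(u_1)=\kappa_1/(1+u_1)$, the function $F$ is continuous, convex and nonincreasing. We shall prove that **for any number of modes**

$$E_F(\rho)\ge\sum_{\nu=1}^mF(\mathcal E_\nu). \tag{13}$$

Applied to $\rho^{\otimes m}$, this gives $E_C\ge F(\mathcal E)$, while the states attaining (7) have $E_C\le f(\mathcal E)$. On $(0,u_1]$ we have $f-F\le s-F$. On $[u_1,1]$ the difference $f-F$ decreases, since $\kappa>k(u_1)$. Thus **the least entanglement cost compatible with $\mathcal E$ obeys**

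$$f(\mathcal E)-\min\{0.077,\;0.54\,\mathcal E\}\le \inf E_C\le f(\mathcal E), \tag{14}$$

and the lower bound $F(\mathcal E)$ is strictly positive whenever (1) holds.

The idea of the proof is that a weak measurement at $A$ removes entanglement at a guaranteed rate, while degrading the inference at a limited rate. It is modeled on stochastic localization in probability theory [19] and on the use of local measurements to bound the entanglement cost [20]. Like the proof of Theorem 2 in [7], it tests a minimizing state against small variations.

Formulas (2) and (3) hold for each mode, with $|i\rangle$ now the Schmidt basis of all of $A$. They define $V_\nu$. It suffices to show $S(\Psi)\ge\sum_\nu F(V_\nu)$ for pure states, since we may then average using the convexity of $F$. For each mode we introduce two further sums,

$$R=\sum w_{ij}h(u_{ij}),\qquad D=\sum w_{ij}v(u_{ij}),$$

with the odd functions

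$$h(u)=(1-u^2)k(u),\qquad v(u)=\frac{u}{1+\sqrt{1-u^2}},$$

where $h(\pm1)=0$.

One external inequality is needed, and only for the first line of (12). Theorem 2 of [7], at unit gain and optimized over its free parameters, states that a finite-energy pure state of $m$ pairs of modes satisfies

$$S\ge\sum_\nu\tilde s(D_\nu),\qquad D_\nu=\tfrac12\left\langle(x_\nu-x'_\nu)^2+(p_\nu+p'_\nu)^2\right\rangle . \tag{15}$$

Here primes denote the partner modes, $\tilde s(v(u))=s(u)$ for $0<u\le1$, and $\tilde s(D)=0$ for $D\ge1$. Apply this to the state $\sum\sqrt{\lambda_i}\,|i\rangle|\bar\imath\rangle$, the bar denoting complex conjugation in the number basis. Then $D_\nu=\sum(\sqrt{\lambda_i}-\sqrt{\lambda_j})^2|(a_\nu)_{ij}|^2$, which is the sum $D$ just defined. So (15) holds for every $\Psi$ with that meaning of $D_\nu$.

At $u=\tanh\omega$, the slope of $\tilde s$ is $-k/v'=-\omega/(\cosh\omega-1)$. This increases to zero, so $\tilde s$ is convex.

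We first establish a numerical fact about a single mode. With $F'$ the right derivative,

$$\tilde s(D)<F(V)\quad\Longrightarrow\quad R\ge(1-V^2)\,|F'(V)|>0. \tag{16}$$

The hypothesis forces $V<1$. Suppose an odd function $g$ obeys $g(u)\ge\alpha+\beta u$ on $(0,1]$, with $\alpha\ge0$. Then $g(u)\le\alpha+\beta u$ on $[-1,0)$, where the weights $w_{ij}$ are nonpositive. Consequently

$$\sum w_{ij}\,g(u_{ij})\ge\alpha+\beta V. \tag{17}$$

For $u_1\le V<1$, use $h(u)\ge\kappa_1(1-u)$ in (17). This gives $R\ge\kappa_1(1-V)$, which is (16).

For $V<u_1$, write $g[u]=\{g(u)-g(V)-g'(V)(u-V)\}/(u-V)^2$. This quantity decreases with $u>0$ for $g=1/u$, and is nondecreasing for nonnegative integer powers of $u$. We have

$$h(u)=\frac1u-\sum_{n\ge1}\frac{2u^{2n-1}}{4n^2-1},$$

while the power series of $v$ has nonnegative coefficients. Hence $h[u]\ge h[1]$ and $v[u]\le v[1]$ on $(0,1]$. Moreover $h[1]=-\frac{d}{dV}\{(1+V)k(V)\}>0$.

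It follows that $h-Cv$ lies above its tangent at $V$ whenever $0\le C\le h[1]/v[1]$. The intercept of that tangent is nonnegative, because $h$ is nonnegative and decreasing, and $v$ is convex with $v(0)=0$. Thus (17) gives

$$R\ge(1-V^2)k(V)+C\{D-v(V)\}. \tag{18}$$

The choice $C=0$ proves (16) for $\frac14\le V<u_1$.

For $V<\frac14$, put $\varepsilon=7\delta V/(1+3V)$, so that $F=s-\varepsilon$ and $|F'|=k+\varepsilon/\{V(1+3V)\}$. The hypothesis of (16) and the convexity of $\tilde s$ imply $D-v(V)>\varepsilon v'(V)/k(V)$. With $C=h[1]/v[1]$, direct differentiation gives

$$\frac{Cv'(V)}{k(V)}=\frac{(1-V)(2+V)/V-1/\operatorname{artanh}V}{V+\sqrt{1-V^2}}\ge\frac{1-V-V^2}{V(1+V)}\ge\frac{1-V^2}{V(1+3V)} .$$

The first inequality uses $\operatorname{artanh}V\ge V$. The second is equivalent to $3V+2V^2\le1$, which holds for $V<\frac14$. Substitution in (18) completes the proof of (16).

Now restrict $\Psi$ to at most $N$ photons in each mode at $A$. The system at $B$ may then be taken to have the same finite dimension. Reflect a small fraction $t$ of one mode at a beam splitter, and detect the reflected beam by heterodyning. The resulting state is $\Psi_\beta\propto K_\beta\Psi$, where

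$$K_\beta=(1-t)^{a^\dagger a/2}\,e^{\sqrt t\,\beta a}.$$

The outcome $\beta$ has density $\|K_\beta\Psi\|^2$ relative to the complex Gaussian distribution of zero mean and $\langle|\beta|^2\rangle=1$. The photon cutoff is preserved. We use an overbar for the average over outcomes.

For any other mode $\nu$, the operator $K_\beta$ commutes with $x_\nu-Y$ and $p_\nu-Q$. Therefore $\overline{V_\nu(\Psi_\beta)}\le V_\nu(\Psi)$.

For the measured mode, the transmitted quadrature is $\sqrt{1-t}\,x+\sqrt t\,x_1$. The corresponding heterodyne reading is $X=\sqrt t\,x-\sqrt{1-t}\,x_1+x_2$, where $x_1,x_2$ are independent vacuum noises of variance $\frac12$. Let $Y$ be optimal for $\Psi$, and given the outcome use the estimate $\sqrt{1-t}\,Y+\gamma(X-\sqrt t\,Y)$. Treating $p$ in the same way, the summed mean square error is

$$(\sqrt{1-t}-\gamma\sqrt t)^2\,V+(\sqrt t+\gamma\sqrt{1-t})^2+\gamma^2 .$$

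The choice $\gamma=-\sqrt t\,(1-V)/2$ gives

$$\overline{V(\Psi_\beta)}\le V+\tfrac t2(1-V^2)+O(t^2). \tag{19}$$

To find the loss of entanglement, let $\sigma$ and $\sigma_\beta$ be the reduced states at $B$ before and after the measurement. Since $\overline{\sigma_\beta}=\sigma$, the loss $S(\Psi)-\overline{S(\Psi_\beta)}$ is the average relative entropy of $\sigma_\beta$ with respect to $\sigma$. Every $\sigma_\beta$ is supported within the support of $\sigma$. For fixed $\beta$, its off-diagonal elements are

$$(\sigma_\beta)_{ji}=\sqrt{t\lambda_i\lambda_j}\,(\beta a_{ij}+\beta^*a_{ji}^*)+O(t).$$

To second order, the relative entropy is

$$\frac12\sum_{i,j}|(\sigma_\beta-\sigma)_{ij}|^2\,\frac{\ln\lambda_i-\ln\lambda_j}{\lambda_i-\lambda_j},$$

where the quotient is read as $1/\lambda_i$ when $\lambda_i=\lambda_j$. We discard these equal-eigenvalue terms, which are nonnegative, and integrate over $\beta$ using Fatou's lemma. The result is

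$$\liminf_{t\to0}\frac{S(\Psi)-\overline{S(\Psi_\beta)}}{t}\ge\sum_{\lambda_i\ne\lambda_j}\lambda_i\lambda_j\frac{\ln\lambda_i-\ln\lambda_j}{\lambda_i-\lambda_j}|a_{ij}|^2=\frac R2. \tag{20}$$

Fix $0<\theta<1$ and consider $G(\Psi)=S(\Psi)-\theta\sum_\nu F(V_\nu)$. With the cutoff in place, each $V_\nu$ is positive and continuous, because $c_{ij}$ is a continuous function of $\lambda_i,\lambda_j\ge0$. So $G$ attains its minimum at some $\Psi$.

Suppose this minimum is negative. By (15), some mode then has $\tilde s(D)<F(V)$. Measure that mode. Equations (19) and (20), with Jensen's inequality for $F$, give

$$\overline{G(\Psi_\beta)}\le G(\Psi)-\tfrac t2\left\{R-\theta(1-V^2)|F'(V)|\right\}+o(t).$$

The quantity in braces is strictly positive by (16). For small $t$ some outcome therefore has $G(\Psi_\beta)<G(\Psi)$, a contradiction. Letting $\theta\to1$, we conclude that $S\ge\sum_\nu F(V_\nu)$ under the cutoff.

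Finally, let $\Psi$ be any state of finite energy at $A$. Let $\Pi_N$ be the projector onto the cutoff space and put $\Psi_N=\Pi_N\Psi/\|\Pi_N\Psi\|$. Concavity of the entropy at $B$ gives $S(\Psi)\ge\|\Pi_N\Psi\|^2S(\Psi_N)$. For fixed bounded $Y,Q$, the errors in (2) for $\Psi_N$ converge to those for $\Psi$, so $\limsup V_\nu(\Psi_N)\le V_\nu(\Psi)$. Since $F$ is continuous and nonincreasing, the inequality survives the limit $N\to\infty$. This proves (13) and (14).

The two variances measured in an EPR experiment thus certify a definite amount of entanglement, with no calibration of the apparatus at the inferring site. The bounds (7) and (10) cannot be improved using $\mathcal E$ alone. For the entanglement cost, (14) determines the exact strong-correlation form $\ln[e/(2\mathcal E)]+O(\mathcal E)$, and leaves a gap of less than 0.12 ebit at any $\mathcal E$. We have not closed that gap. Whether (13) holds with $f$ in place of $F$ remains open.

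---

[1] A. Einstein, B. Podolsky and N. Rosen, Phys. Rev. **47**, 777 (1935).

[2] M. D. Reid, Phys. Rev. A **40**, 913 (1989).

[3] Z. Y. Ou, S. F. Pereira, H. J. Kimble and K. C. Peng, Phys. Rev. Lett. **68**, 3663 (1992).

[4] M. D. Reid, "Inseparability criteria for demonstration of the Einstein-Podolsky-Rosen gedanken experiment," arXiv preprint (March 2001); see also quant-ph/0112038.

[5] H. M. Wiseman, S. J. Jones and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007); E. G. Cavalcanti, S. J. Jones, H. M. Wiseman and M. D. Reid, arXiv:0907.1109.

[6] G. Giedke, M. M. Wolf, O. Krüger, R. F. Werner and J. I. Cirac, Phys. Rev. Lett. **91**, 107901 (2003).

[7] G. Adesso, "Optimality of Gaussian entanglement of formation," arXiv:2608.01909.

[8] Y. Gao and G. Adesso, "Entanglement cost and classical capacity of multimode Gaussian states and channels," arXiv:2611.22915.

[9] F. Shahandeh, J. Sperling and W. Vogel, Phys. Rev. A **88**, 062323 (2013); I. Mishra, S. Morelli, K. Baksová, P. Rembold and N. Friis, arXiv:2610.03113.

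[10] S. Designolle et al., "Genuine high-dimensional quantum steering," arXiv:2007.02718.

[11] J. Schneeloch and G. A. Howland, arXiv:1709.03626. The underlying uncertainty relation allows any measurement at $B$; see M. Berta et al., Nature Phys. **6**, 659 (2010), and F. Furrer et al., J. Math. Phys. **55**, 122205 (2014).

[12] G. Tóth and D. Petz, Phys. Rev. A **87**, 032324 (2013); S. Yu, arXiv:1302.5311; B. Yadin, M. Fadel and M. Gessner, Nature Commun. **12**, 2410 (2021).

[13] L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).

[14] G. De Palma, D. Trevisan and V. Giovannetti, IEEE Trans. Inf. Theory **63**, 728 (2017); S. Beigi and S. Rahimi-Keshari, "A meta logarithmic-Sobolev inequality for phase-covariant Gaussian quantum channels," Ann. Henri Poincaré (2025).

[15] T. Moroder, O. Gittsovich, M. Huber and O. Gühne, Phys. Rev. Lett. **113**, 050404 (2014).

[16] G. Giedke, L.-M. Duan, J. I. Cirac and P. Zoller, quant-ph/0007061.

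[17] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **78**, 574 (1997); **80**, 5239 (1998).

[18] P. M. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A **34**, 6891 (2001); H. Yamasaki, K. Kuroiwa, P. Hayden and L. Lami, "Entanglement cost for infinite-dimensional physical systems," arXiv:2401.09554.

[19] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).

[20] D. Yang, M. Horodecki, R. Horodecki and B. Synak-Radtke, Phys. Rev. Lett. **95**, 190501 (2005).
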